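\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\let\eps\varepsilon
\let\emptyset\varnothing

\title{Sharp embeddings of partial block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points must be added to a partial $(n,k)$-design with $m$ blocks before it can be completed? Nenadov, Sudakov and Wagner proved that $7k^2\sqrt m$ points suffice when $n$ is large and $m\le\eps n^2$. We show that, for every fixed $k\ge3$ and all $n$ and $m$, the answer in the worst case is
\[(k-2)\sqrt{\max\{0,\,k(k-1)m-kn\}}+O_k(1).\]
We also determine the least number of blocks that can prevent an embedding of a given order below $(k-1)n-O_k(1)$, up to an additive constant in general and exactly in a positive proportion of cases. The main new tool is a sharp sufficient condition for the existence of a random set with prescribed non-positive correlations.
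\end{abstract}

\maketitle

\section{Embedding problems}

\subsection{Steiner triple systems and block designs}

A \emph{partial $(n,k)$-design} is a family $\F$ of $k$-element \emph{blocks} on a set of $n$ \emph{points} such that no pair of points lies in two blocks. Its \emph{order} is $n$. It is a \emph{design} if every pair lies in a block, and designs with $k=3$ are the Steiner triple systems. The order $v$ of a design is \emph{admissible}, meaning that $k-1\mid v-1$ and $k(k-1)\mid v(v-1)$. An \emph{embedding} of $\F$ is a design obtained from it by adding points and blocks.

For $k=3$, Bryant and Horsley~\cite{BH} proved Lindner's conjecture that there is an embedding of every admissible order $v\ge 2n+1$. Horsley~\cite{H} lowered this to about $8n/5$ for systems with at most about $n^2/50$ blocks, and showed that such a system may need order $1.346n$. For general $k$, Allsop and Glock~\cite{AG} recently proved that a \emph{complete} design of order $n$ embeds in every large admissible order $v\ge(k-1)n+1$. For sparse partial designs, Nenadov, Sudakov and Wagner~\cite{NSW} found an embedding of order at most $n+7k^2\sqrt{|\F|}$, provided that $n$ is large and $|\F|\le\eps n^2$ for a small $\eps=\eps(k)$. This is optimal up to a constant factor in the number of new points when $|\F|\ge2n$.

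Our first theorem removes both restrictions and is optimal up to an \emph{additive} constant, for every block size.

\begin{theorem}\label{thm:embed}
For every $k\ge3$ there is a constant $C$ with the following property. Let $0\le m\le\binom n2/\binom k2$ and $\sigma=\sqrt{\max\{0,\,k(k-1)m-kn\}}$.
\begin{enumerate}[(i)]
\item Every partial $(n,k)$-design with at most $m$ blocks has an embedding of each admissible order $v\ge n+(k-2)\sigma+C$.
\item Some partial $(n,k)$-design with at most $m$ blocks has no embedding of order less than $n+(k-2)\sigma-C$.
\end{enumerate}
\end{theorem}

\subsection{The least number of blocks in an obstruction}

We deduce Theorem~\ref{thm:embed} from a finer result. For admissible $n+t$, let $m_k(n,t)$ be the least number of blocks in a partial $(n,k)$-design with no embedding of order $n+t$. De Vas Gunasekara and Horsley~\cite{DH} proved that $m_k(n,0)=\frac{n-1}{k-1}-k+2$ for large $n$. Let $a$ be the smallest integer with
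\[a\equiv1\pmod{k-1}\qquad\text{and}\qquad a-1>\frac{t}{k-2},\]
and put
\[M(n,t)=\frac{n+t-1}{k-1}-(a-1)+\frac{a(a-1)}{k(k-1)}.\]

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$, $C\le t\le(k-2)n-C$ and $n+t$ is admissible, then
\[M(n,t)\le m_k(n,t)\le M(n,t)+C.\]
If moreover $a$ is admissible, then $m_k(n,t)=M(n,t)$.
\end{theorem}

\noindent
The last condition holds for a positive proportion of all $t$. For $t=0$ we have $a=k$, and $M(n,0)$ is the value found in~\cite{DH}.

\section{Deficiency and random cliques}

Let $H$ be the graph of pairs covered by $\F$, and let $L$ be its complement. An embedding of order $n+t$ is a $K_k$-decomposition of the join $L*K_t$. In the language of~\cite{NSW}, we are asking for the \emph{deficiency} of $L$. The method of~\cite{NSW} is to cover the edges at a few exceptional points using clique factors, and then to decompose the nearly complete graph that remains. We keep this outline, but for dense $\F$ the remaining graph is far from complete.

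The following idea replaces the minimum degree condition. Put $\tau=t/(k-2)$. A complete multipartite graph with any number of parts of size $\tau$, joined to $K_t$, has an approximate fractional $K_k$-decomposition. So we try to write $L$ as an average of such multipartite graphs. This amounts to finding a random clique of $L$ that contains each vertex with probability $1/\tau$ and each edge with probability $1/\tau^2$. The next theorem provides one whenever $n+2e(H)\le\tau^2$.

\begin{theorem}\label{thm:random}
Let $V$ be a finite set, let $\mu\in[0,1]^V$, and let $H$ be a symmetric $V\times V$ matrix with entries in $[0,1]$ and ones on the diagonal. If $\mu^{T}H\mu\le1$, then there is a random set $I\subseteq V$ such that
\[\Prob(x\in I)=\mu_x\qquad\text{and}\qquad\Prob(x,y\in I)=(1-H_{xy})\mu_x\mu_y\quad(x\ne y).\]
\end{theorem}

\noindent
The all-ones matrix shows that the constant $1$ is best possible. Such questions are known as realizability problems for point processes. Sufficient conditions of a different, local kind appear in~\cite{AS,KLS}.

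\subsection{Organization of the paper}
Section~\ref{sec:random} proves Theorem~\ref{thm:random}. Section~\ref{sec:exc} shows how to cover exceptional points under the exact bound $|\F|<M(n,t)$. Section~\ref{sec:complete} finishes the proofs of Theorems~\ref{thm:embed} and~\ref{thm:main} and gives the matching constructions. Section~\ref{sec:conc} discusses what remains open.

Throughout, $k$ is fixed and $q=k-2$. Implicit constants depend only on $k$. We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$ and $k$.

\section{Random sets with prescribed correlations}\label{sec:random}

We take an extremal counterexample and move weight between its vertices, in the spirit of Motzkin and Straus~\cite{MS}. For a symmetric matrix $A$, write $A(u,u')=u^TAu'$ and $A(u)=A(u,u)$. For a vector $u$, let $|u|$ be the sum of its coordinates and $u_S$ its restriction to $S$, extended by zero. The unit vectors are denoted by $e_x$.

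\begin{proof}[Proof of Theorem~\ref{thm:random}]
Call $(\mu,H)$ \emph{feasible} if it satisfies the hypotheses, and \emph{realizable} if it satisfies the conclusion. We use induction on $|V|$, the empty case being trivial. Suppose the theorem fails for $V$. By the separating hyperplane theorem there are reals $w_0$, $w_x$ and $w_{xy}=w_{yx}$ such that
\[\Phi(\mu,H)=w_0+\sum_xw_x\mu_x+\sum_{x\ne y}w_{xy}(1-H_{xy})\mu_x\mu_y\]
is non-negative on all realizable pairs and negative on some feasible pair. Call a feasible pair \emph{optimal} if it minimizes $\Phi$. By induction, $\mu$ has full support in every optimal pair. Fix an optimal pair $(\mu,H)$ in which $H$ has as few non-integer entries as possible, and put $d=H\mu$.

The function $\Phi$ is affine in each $\mu_x$, and setting $\mu_x=0$ preserves feasibility. Hence $\partial\Phi/\partial\mu_x<0$ for all $x$. It follows that $H(\mu)=1$ and that the Lagrange multiplier of this constraint is positive. Scale $\Phi$ so that the multiplier is $1$. Define $A_{xx}=1$ and $A_{xy}=H_{xy}+(1-H_{xy})w_{xy}$. The first-order conditions read
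\[w_x=-2(A\mu)_x,\qquad w_{xy}\le1\text{ if }H_{xy}<1,\qquad w_{xy}\ge1\text{ if }H_{xy}>0.\]
Thus the matrix $\Delta_{xy}=1-A_{xy}$ is non-negative and vanishes wherever $H_{xy}>0$. Note that $A(u)=|u|^2-\Delta(u)$.

Let $H'$ be any matrix as in the theorem that equals $1$ wherever $H$ does. Then $w_{xy}(1-H'_{xy})=A_{xy}(1-H'_{xy})$, so for every $\nu$,
\begin{equation}\label{eq:key}
\Phi(\nu,H')-\Phi(\mu,H)=A(\nu-\mu)+1-\sum_{x,y}A_{xy}H'_{xy}\nu_x\nu_y.
\end{equation}
If $d\cdot u=0$, apply this with $H'=H$ and $\nu=(\mu+su)/\sqrt{H(\mu+su)}$, and let $s\to0$. This gives
\begin{equation}\label{eq:psd}
A(u)\ge0\qquad\text{whenever }d\cdot u=0.
\end{equation}

\begin{claim}
The matrix $H$ is the adjacency matrix of a graph with a loop at each vertex. Distinct adjacent vertices have different values of $d$, and there is no path $xyz$ with $d_x>d_y>d_z$.
\end{claim}
\begin{proof}
Suppose $x\neq y$ and $H_{xy}>0$, and put $\nu=\mu+s(e_x-e_y)$ for $0\le s\le\mu_y$. Then $A(\nu-\mu)=0$. If $H_{xy}<1$, let $H^0$ and $H^1$ be obtained by changing this entry, symmetrically, to $0$ and $1$. We have $H^0(\nu)<1<H^1(\nu)$ at $s=0$, and $H^0(\nu)=H^1(\nu)$ at $s=\mu_y$. So $H^i(\nu)=1$ for some $s$ and $i$. By~\eqref{eq:key} the pair $(\nu,H^i)$ is optimal, contrary to the choice of $H$. If $H_{xy}=1$ and $d_x=d_y$, then $s=\mu_y$ gives an optimal pair without full support.

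Given a path with $d_x>d_y>d_z$, choose $\alpha\in(0,1)$ so that $u=\alpha e_x+(1-\alpha)e_z-e_y$ satisfies $d\cdot u=0$. Since $A(u)=-2\alpha(1-\alpha)\Delta_{xz}$, \eqref{eq:psd} gives $\Delta_{xz}=0$ and $A(u)=0$. For $\nu=\mu+\mu_yu$ we have
\[H(\nu)=1-2\alpha(1-\alpha)\mu_y^2(1-H_{xz}).\]
As $\nu_x\nu_z\ge\alpha(1-\alpha)\mu_y^2$, we can restore the value $1$ by increasing $H_{xz}$. By~\eqref{eq:key} this is again an optimal pair without full support.
\end{proof}

Let $V^+$ consist of the vertices that have a neighbour with a smaller value of $d$, and let $V^-=V\setminus V^+$. Every edge other than a loop has its upper end in $V^+$ and its lower end in $V^-$. Writing $N[y]$ for the closed neighbourhood, we get
\begin{equation}\label{eq:low}
d_y^2\le\sum_{z\in N[y]}\mu_zd_z\le H(\mu)=1\qquad(y\in V^-).
\end{equation}

Next fix any $x$ and put $R=V\setminus N[x]$. Suppose $H'$ is obtained from $H$ by increasing entries inside $R$, and that $H'(\mu_R)\le1$. By induction $(\mu_R,H')$ is realizable. Adding $x$ to the random set realizes $(e_x+\mu_R,H')$. Since $A(e_x-\mu_{N[x]})=(1-d_x)^2-\Delta(\mu_{N[x]})$, identity~\eqref{eq:key} yields
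\begin{equation}\label{eq:cond}
\Delta(\mu_{N[x]})+\sum_{y,z\in R}A_{yz}H'_{yz}\mu_y\mu_z<(1-d_x)^2.
\end{equation}

\begin{claim}
Every $x$ satisfies $d_x\le1$.
\end{claim}
\begin{proof}
Suppose $d_x>1$. Then $x\in V^+$ and $X=N[x]\setminus\{x\}\subseteq V^-$. Put $b=|\mu_X|$, $\omega=\mu_X/b$ and $\delta=\sqrt{\Delta(\omega)}$. With $H'=H$, inequality~\eqref{eq:cond} gives $b\delta<d_x-1$. Together with~\eqref{eq:low}, this shows
\begin{equation}\label{eq:b}
b(1-\delta)>1-\mu_x\ge\mu_y\qquad(y\in X).
\end{equation}

\smallskip\noindent\textbf{Moving the weight to $V^-$.}
Let $\mathcal C$ be the closure of $\{u:A(u)\le0,\ d\cdot u<0\}$. For $u,u'$ in the latter set, \eqref{eq:psd} applied to $u/(d\cdot u)-u'/(d\cdot u')$ gives $A(u,u')\le0$. So $\mathcal C$ is a convex cone on which $A\le0$. It contains $e_y-e_z$ for every edge $yz$ with $y\in V^-$ and $z\in V^+$.

Put $c=\mu_x/(1-\delta)$. We check that $c\omega-\mu_xe_x\in\mathcal C$. This is clear if $\delta=0$. Otherwise, for $\mu_x\le s<c$ we have $A(s\omega-\mu_xe_x)=(s-\mu_x)^2-s^2\delta^2<0$. By~\eqref{eq:psd}, $d\cdot(s\omega-\mu_xe_x)$ does not vanish on this interval. It is negative at $s=\mu_x$, hence throughout, and we let $s\to c$.

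Obtain $\nu$ from $\mu$ by adding $c\omega-\mu_xe_x$ and moving the weight of every other vertex of $V^+$ to one of its neighbours in $V^-$. Then $\nu$ is supported on $V^-$ and $A(\nu-\mu)\le0$. By~\eqref{eq:b} we have $c\omega_y\le\mu_x$, so $\nu_y\le d_y\le1$ for all $y\in V^-$.

\smallskip\noindent\textbf{Rounding.}
Partition $V^-$ into parts. Independently for each part $P$, choose a random $J\subseteq P$ with marginals $\nu_P$ whose size is $\lfloor m\rfloor$ or $\lceil m\rceil$, where $m=|\nu_P|$. (Lay intervals of lengths $\nu_y$ end to end and take those hit by a random shift of $\mathbb Z$.) Define the \emph{gain} of $P$ as $m-\E A(\one_J-\nu_P)$. Since $\Delta$ is non-negative, the gain is at least $m-\operatorname{Var}|J|-\Delta(\nu_P)$. This equals
\begin{equation}\label{eq:gain}
m^2-\Delta(\nu_P)\ \text{ if }m\le1,\qquad 1+(m-1)^2-\Delta(\nu_P)\ \text{ if }1\le m\le2.
\end{equation}
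The union $I$ of the sets $J$ is independent, so $(\one_I,H)$ is realizable. By~\eqref{eq:key}, $A(\one_I-\mu)+1-|I|>0$. Taking expectations shows that the total gain is less than $1$. We now construct a partition that violates this.

For $\pi\in\mathbb R^X$ we have $\Delta(\pi)=-A(\pi-|\pi|e_x)$. By~\eqref{eq:psd}, $\Delta$ is therefore not positive definite on any plane in $\mathbb R^X$. If $\delta>0$, it follows that $\delta^2\Delta(\pi)\le\Delta(\pi,\omega)^2$, and we set $\theta_y=\Delta(e_y,\omega)/\delta$. If $\delta=0$, then $\Delta$ vanishes on $X\times X$, and we set $\theta=0$. In both cases $\theta\ge0$, $\theta\cdot\omega=\delta$ and $\Delta(\pi)\le(\theta\cdot\pi)^2$. For $X'=\{y\in X:\theta_y<1\}$, \eqref{eq:b} gives
\[\sum_{y\in X'}\nu_y(1-\theta_y)\ge(b+c)(1-\delta)>1.\]
Increase the $\theta_y$ on $X'$, keeping them at most $1$, until this sum equals $1$. The bound on $\Delta(\pi)$ remains valid for $\pi\ge0$.

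Make the vertices outside $X'$ singleton parts; their gains are non-negative. Split $X'$ into as few parts $P_i$ as possible with $m_i=|\nu_{P_i}|\le1$. There are at least two parts, and $m_i+m_j>1$ for $i\ne j$. Put
\[s_i=\theta\cdot\nu_{P_i},\qquad\eps_i=m_i-s_i\ge0,\qquad\lambda_i=1-m_i-s_i,\]
and order the parts so that $\lambda_1\ge\lambda_2\ge\cdots$. Since $\sum\eps_i=1$, the total gain is at least $\sum(m_i^2-s_i^2)=1-\sum\eps_i\lambda_i$. Hence $\lambda_1>0$. Now merge $P_1$ and $P_2$. By~\eqref{eq:gain}, this lower bound increases by
\begin{align*}
2(1-m_1)(1-m_2)-2s_1s_2&=\lambda_1(1-\eps_2)+\lambda_2(1-\eps_1)\\
&\ge\lambda_1\eps_1+\lambda_2(1-\eps_1)\ge\sum\eps_i\lambda_i.
\end{align*}
The total gain is now at least $1$, a contradiction.
\end{proof}

Finally, let $xz$ be an edge, and put $X=N[x]\setminus N[z]$ and $Z=N[z]\setminus N[x]$. In~\eqref{eq:cond}, increase the entries inside $Z$ until they all equal $1$ or $H'(\mu_R)=1$. As $|\mu_Z|\le d_z\le1$, in either case $H'(\mu_R)\ge|\mu_Z|^2$. Therefore
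\[\Delta(\mu_X)+|\mu_Z|^2-\Delta(\mu_Z)<(1-d_x)^2.\]
Adding the same inequality with $x$ and $z$ exchanged gives $|\mu_X|^2+|\mu_Z|^2<(1-d_x)^2+(1-d_z)^2$. So $|\mu_Z|<1-d_x$ or $|\mu_X|<1-d_z$. These statements are equivalent, because $d_x+|\mu_Z|=d_z+|\mu_X|$.

Thus, for fixed $x$, the neighbours in $R$ of any vertex of $N[x]$ have total weight at most $1-d_x$. Consequently
\[1=H(\mu)\le d_x^2+2d_x(1-d_x)+H(\mu_R).\]
This says that $H(\mu_R)\ge(1-d_x)^2$, contradicting~\eqref{eq:cond} with $H'=H$.
\end{proof}

\section{Covering the exceptional points}\label{sec:exc}

We use two results on clique factors, valid for all $j\ge2$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, a graph on $jr$ vertices whose complement has maximum degree less than $r$ has a $K_j$-factor. By Fischer's theorem~\cite{F}, so does a $j$-partite graph with classes of size $r$ in which each vertex misses at most $r/(2j-2)$ vertices of each other class.

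We begin with a colouring lemma, which plays the role of the one in~\cite{DH}. A \emph{legal $r$-colouring} of a graph is a partition into at most $r$ independent sets of size at most $k-1$.

\begin{lemma}\label{lem:colour}
Let $r\ge1$, and let $\Gamma$ be a graph on at most $r+r/(4k)$ vertices with no legal $r$-colouring. Suppose that its edges are partitioned into $p$ cliques of order at most $k$.
\begin{enumerate}[(i)]
\item Some $r+1$ vertices span at most $4(|V(\Gamma)|-r)^2$ non-edges, and $e(\Gamma)\ge\binom{r+1}2$.
\item If $a\equiv1\pmod{k-1}$ and $r=a-1-j$ with $0\le j\le q$, then $p\ge\frac{a(a-1)}{k(k-1)}-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a minimal vertex set with no legal $r$-colouring, and write $|T|=r+1+x$, where $0\le x\le r/(4k)$. For $y\in T$, colour $T\setminus\{y\}$ legally with exactly $r$ non-empty classes. At most $x/q$ classes have size $k-1$, and $y$ has a neighbour in each smaller class. So $y$ has at most $2x$ non-neighbours in $T$. The non-edges in $T$ contain no matching of size $x+1$, since this would give a legal colouring. They are thus covered by $2x$ vertices, and there are at most $4x^2$ of them. This implies~(i).

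For (ii), suppose first that $x>j$. Then $x\le k(x-j)$, so $e(\Gamma)\ge\binom a2+(x-j)a-4x^2\ge\binom a2$, which suffices.

Now let $x\le j$, and suppose that $\Gamma[T]$ has minimum degree at least $r$. Each vertex of $T$ lies in at least $\lceil r/(k-1)\rceil=(a-1)/(k-1)$ cliques. If a clique has $i$ vertices in $T$, then $(k-i)(k-1-i)\ge0$, that is, $k(k-1)\ge2(k-1)i-i(i-1)$. Summing over the cliques gives
\[k(k-1)p\ge2(a-1)|T|-|T|(|T|-1)=a(a-1)-(j-x)(j-x-1),\]
which again suffices.

In the remaining case some $y$ has no neighbour in one of its $r$ classes. That class has size $k-1$, so $x=j=q$, $|T|=a$, and $T$ contains an independent $k$-set. Any further non-edge in $T$, together with $k-1$ other vertices of this set and singletons, would give a legal $r$-colouring. Hence $e(\Gamma)\ge\binom a2-\binom k2$, and (ii) follows as $j\ge1$.
\end{proof}

We now fix the setting for the lower bound in Theorem~\ref{thm:main}. Let $1/C\ll\eta_0\ll\eta\ll1/k$, and let $n,t$ be as in that theorem. Let $\F$ be a partial design on an $n$-set $U$ of \emph{old} points, with $|\F|<M(n,t)$ and with graphs $H$ and $L$ as before. Let $W$ be the set of $t$ \emph{new} points of $G=L*K_t$. For $\tau=t/q$ we have
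\[a-k\le\tau<a-1,\qquad\tau\ge C/k,\qquad n-\tau\ge C/k.\]

To \emph{use a block} means to delete the edges of a copy of $K_k$ from the current graph, starting from $G$. The current graph is always \emph{$K_k$-divisible}: its degrees are divisible by $k-1$ and its size by $\binom k2$. For a point $z$, let $N(z)$ be its current set of old neighbours, and put
\[r(z)=\deg(z)/(k-1),\qquad\xi(z)=|N(z)|-r(z).\]
Using a block through $z$ with $i$ old points decreases $\xi(z)$ by $i-2$ if $z$ is old, and by $i-1$ if $z$ is new.

Write $N_z,r_z,\xi_z$ for the initial values. An old point $z$ has $\xi_z=q(r_z-\tau)$ and lies in $\frac{n+t-1}{k-1}-r_z$ blocks of $\F$, all disjoint from $N_z$. So the number $m_z$ of blocks of $\F$ avoiding $z$ satisfies
\begin{equation}\label{eq:mz}
m_z<\frac{a(a-1)}{k(k-1)}+r_z-a+1,\qquad e_H(N_z)\le\binom k2m_z\le\frac{\tau^2}2+O(r_z).
\end{equation}
Call an old point $z$ \emph{dangerous} if $\tau<r_z\le(1+\eta)\tau$ and $2e_H(N_z)\ge(1-\eta)\tau^2$.

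\begin{lemma}\label{lem:danger}
Let $B\subseteq U$ have size $b\le\eta_0\tau$, let $D$ be its set of dangerous points, and let $\xi^*=\max(\{0\}\cup\{\xi_z:z\in D\})$. We can use $p\le b(b+\xi^*)$ blocks, each meeting $B$ and containing at least two old points, so that the following hold.
\begin{enumerate}[(i)]
\item Afterwards $B$ is independent and $\xi(z)\le0$ for all $z\in D$.
\item Each $z\in D$ lies in at most $\xi_z+b$ of these blocks, and every other point in at most $b$. Each new point also lies in at most $1+2kp/t$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,z'\in D$. The blocks of $\F$ through $z$ cover at most $k|N_{z'}|$ pairs in $N_{z'}$. By~\eqref{eq:mz},
\begin{equation}\label{eq:union}
e\bigl(H[N_z]\cup H[N_{z'}]\bigr)\le\tau^2/2+O(\tau).
\end{equation}
Hence $2e_H(N_z\cap N_{z'})\ge(1-3\eta)\tau^2$, and so $|N_z\cap N_{z'}|\ge\tau/2$.

Call $z\in D$ \emph{critical} if $r_z<a$ and $N_z$ contains a set $T_z$ of $a-k$ points spanning at most $\tau$ edges of $L$. Whenever $r_z<a$, we have $\xi_z\le k^2$ and $|N_z|\le a+k^2$. For critical $z$ and $z'$, the left side of~\eqref{eq:union} is at least
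\[\binom{a-k}2+\frac{a-k-1}2|T_{z'}\setminus T_z|-2\tau.\]
It follows that $|T_{z'}\setminus T_z|=O(1)$, and therefore $|N_z\setminus N_{z'}|=O(1)$.

We reserve edge-disjoint cliques of $L$. Treat the critical points first, and then the rest of $D$ in non-decreasing order of $r_z$. At the turn of $z$, do nothing if $|N_z\setminus D|\le r_z$. Otherwise let $\Gamma$ be the graph on $N_z\setminus D$ formed by the edges of $H$ and the reserved edges. Take a legal colouring of $\Gamma$ with exactly $r_z$ non-empty classes, and reserve $Q\cup\{z\}$ for each class $Q$ with $|Q|\ge2$. This reserves at most $\xi_z$ cliques. We must show that the colouring exists, so suppose it does not.

If $r_z\ge a$, then at most $b\xi_z\le bk^2(r_z-a+1)$ cliques have been reserved. By~\eqref{eq:mz},
\[e(\Gamma)<\binom a2+\binom k2(1+bk^2)(r_z-a+1)\le\binom a2+a(r_z-a+1)\le\binom{r_z+1}2,\]
contrary to Lemma~\ref{lem:colour}(i).

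If $r_z<a$, then at most $k^2b'$ cliques have been reserved, where $b'\le b$ is the number of earlier points. Lemma~\ref{lem:colour}(i) gives $r_z+1$ points of $N_z$ spanning $O(b)$ edges of $L$. So $z$ is critical, and hence so is each earlier point $z'$. Such a point lies in $(n-1-|N_{z'}|)/(k-1)\ge C/k^2-O(1)$ blocks of $\F$. These blocks avoid $N_{z'}$ and are disjoint outside $z'$, so all but $O(1)$ of them avoid both $z$ and $N_z\setminus D$. Each block is counted for at most $k$ points $z'$. Thus at least $k^2b'$ of the blocks counted by $m_z$ contribute nothing to $\Gamma$, and the edges of $\Gamma$ are partitioned into at most $m_z$ cliques. Now~\eqref{eq:mz} contradicts Lemma~\ref{lem:colour}(ii).

Next, for each edge $zz'$ of $L[D]$ reserve a triangle $zz'y$ with $y\notin B$. This is possible because $|N_z\cap N_{z'}|\ge\tau/2$, while only $O(\eta\tau)$ edges at any point are ever reserved. Reserve each remaining edge of $L[B]$ as a clique of order two. The reserved cliques $Q$ through any $z\in D$ now satisfy
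\[\sum(|Q|-2)\ge|N_z\setminus D|-r_z+|N_z\cap D|=\xi_z.\]

Let $p$ be the number of reserved cliques. Greedily extend them to edge-disjoint blocks with new points, avoiding those already used at least $2kp/t$ times. Each choice excludes at most $t/2+O(\eta\tau)$ points, so this succeeds, and (i) holds. For (ii), each block through a point $z$ either was reserved at the turn of $z$ or contains a point of $B\setminus\{z\}$.
\end{proof}

\begin{lemma}\label{lem:clean}
If $B\subseteq U$ has size $b\le\eta_0\tau$, then all edges of $G$ at $B$ can be covered by edge-disjoint blocks that meet $B$. Each point outside $B$ loses at most $kb$ edges.
\end{lemma}

\begin{proof}
The second assertion holds throughout, since a point outside $B$ lies in at most $b$ such blocks. Apply Lemma~\ref{lem:danger}. It remains to find, for each $z\in B$ in turn, a $K_{k-1}$-factor of its current neighbourhood, which avoids $B$.

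If $\xi(z)\le0$, split the neighbourhood into $k-1$ classes of size $r(z)\ge\tau/3$, one of which contains $N(z)$. All pairs between classes were edges of $G$, so Fischer's theorem applies.

If $\xi(z)>0$, then $r_z>\tau$ and $z$ is not dangerous. So $r(z)\ge r_z-b$, and $z$ has at least $t-qb$ new neighbours. Let $R$ be the part of the neighbourhood not yet covered, and write $|R|=(k-1)r'$. While some old point has at least $r'-kb$ $H$-neighbours in $R$ and lies in $R$, cover it by a clique with $q$ new points of $R$. This can be done greedily for $i_0=\lfloor\tau-2k^2b\rfloor$ steps. If the process stops earlier, every point of $R$ has fewer than $r'$ non-neighbours in $R$, and the Hajnal--Szemer\'edi theorem completes the factor. Otherwise
\[e_H(N_z)\ge\sum_{0\le i<i_0}\bigl(r_z-(k+1)b-i\bigr)\ge(1-O(\eta_0))\,\tau\,(r_z-\tau/2).\]
This gives $2e_H(N_z)\ge(1-\eta)\tau^2$ and, by~\eqref{eq:mz}, also $r_z\le(1+\eta)\tau$. So $z$ is dangerous, a contradiction.
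\end{proof}

\section{Completing block designs}\label{sec:complete}

We need two results of Keevash. The first is a special case of~\cite[Theorem~1.10]{K1}, where the set $Y$ ensures the extendability hypothesis.

\begin{theorem}\label{thm:K1}
For every $\omega>0$ there is $c>0$ such that the following holds for large $v$. Let $G$ be a $K_k$-divisible graph on $v$ vertices. Suppose that every vertex is adjacent to all but at most $cv$ vertices of a fixed set $Y$ with $|Y|\ge\omega v$. Suppose also that the copies of $K_k$ can be given weights in $[\omega v^{2-k},\omega^{-1}v^{2-k}]$ so that each edge receives total weight $1\pm c$. Then $G$ has a $K_k$-decomposition.
\end{theorem}

\noindent
Equal weights give Gustavsson's theorem~\cite{G}: a large $K_k$-divisible graph of order $v$ and minimum degree at least $(1-c_k)v$ has a $K_k$-decomposition, for some $c_k>0$. The second result is the case of~\cite[Theorem~3.2]{K3} in which $K_k$ is split into parts of sizes $1$ and $k-1$; see also~\cite[Theorem~7.8]{K2}.

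\begin{theorem}\label{thm:K2}
There is $c>0$ such that the following holds for large $n$. Let $G$ be a graph on $U\mathbin{\dot\cup}W$, where $n/2\le|U|,|W|\le kn$ and $U$ is independent. Suppose that each vertex lies in at most $cn$ non-edges meeting $W$, that all degrees in $U$ are divisible by $k-1$, and that each vertex of $W$ has exactly $q$ times as many neighbours in $W$ as in $U$. Then $G$ has a $K_k$-decomposition.
\end{theorem}

We keep the setting of Section~\ref{sec:exc}, with $C$ an integer. Choose $\eps\ll\eta_0$, and assume $1/n\ll1/C\ll\beta\ll\eps$. As long as $t>C$ and $|\F|<M(n+1,t-1)$, we may regard a new point as old. Since $k(k-1)M(n,t)=\tau^2+O(n)$, we may therefore assume that
\begin{equation}\label{eq:eH}
2e(H)=\tau^2+O(n).
\end{equation}

\subsection{Fractional decompositions}

A \emph{weighting} of a graph assigns $f(Q)\ge0$ to each clique $Q$ with $0\le|Q|\le k$. We think of $Q$ as the old part of a block, and write
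\[f[xy]=\sum_{Q\ni x,y}f(Q),\qquad f[x]=\sum_{Q\ni x}(k-|Q|)f(Q),\qquad f[\emptyset]=\sum_Q\binom{k-|Q|}2f(Q).\]

\begin{lemma}\label{lem:local}
There is $\gamma_0=\gamma_0(k)>0$ with the following property. Let $I$ be a finite set, and let $c_{xy},c_x,c_\emptyset\in[1-\gamma_0,1+\gamma_0]$ for its pairs and elements. Assume $c_x\le c_\emptyset$ if $I=\{x\}$, and $c_x=c_y=c_{xy}$ if $I=\{x,y\}$. Then the complete graph on $I$ has a weighting with $f[xy]=c_{xy}$, $f[x]=qc_x$ and $f[\emptyset]=q^2c_\emptyset/2$.
\end{lemma}

\begin{proof}
It suffices to obtain $f[\emptyset]\le q^2c_\emptyset/2$, as we can then increase $f(\emptyset)$. Let $j=|I|$. The case $j=0$ is trivial. For $j=1$ take $f(I)=qc_x/(k-1)$, and for $j=2$ take $f(I)=c_{xy}$.

For fixed $j\ge3$, add $q$ dummy elements. Give each $k$-subset of the enlarged set weight $1/\binom{j+q-2}q$, and transfer it to its trace on $I$. Then $f[xy]=1$, $f[x]=q$ and $f[\emptyset]=\binom q2<q^2/2$, and each pair has positive weight. Add a small $\delta$ to each triple and subtract $(j-2)\delta$ from each pair. This preserves $f[xy]=1$ and $f[\emptyset]<q^2/2$, and makes $f[x]<q$. If $\gamma_0$ is small enough, adjusting first the pairs and then the singletons gives the required values.

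It remains to treat all large $j$ with one value of $\gamma_0$. We average local solutions, as with the edge gadgets of~\cite{BKLMO}. On a $k$-set, the inclusion matrix of elements against $(k-1)$-sets is invertible. On a $(k+2)$-set, so is that of pairs against $k$-sets: it is the adjacency matrix of a Kneser graph, with eigenvalues $\binom k2$, $1-k$ and $1$. In both cases a constant positive demand has a positive solution, and hence so has any nearly constant demand. Averaging over the $k$-subsets of $I$, we achieve $f[x]=qc_x$ with $(k-1)$-sets, contributing $O(1/j)$ to each $f[xy]$. Averaging over the $(k+2)$-subsets, we supply the rest of each $c_{xy}$ with $k$-sets. Neither step contributes to $f[\emptyset]$.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose that $\eps n\le\tau\le(1-\eps)n$, and that every set of at least $(1-2\beta)\tau$ old points spans at least $\beta\tau^2$ edges of $L$. Then $G$ has a $K_k$-decomposition.
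\end{lemma}

\begin{proof}
Choose $1/n\ll1/s\ll\zeta\ll\kappa\ll\beta$. Let $X$ contain each old point independently with probability $s/n$. Even after conditioning on at most two given points lying in $X$, the variable $|X|+2e_H(X)$ has mean $(s\tau/n)^2+O(s)$ by~\eqref{eq:eH}, and variance $O(s^3)$. So with probability at least $1-\zeta$, Theorem~\ref{thm:random} applies to $H[X]$, with loops added and all weights equal to $(1-\zeta)n/(s\tau)$. In that case let $I$ be the random set it provides, and otherwise let $I=\emptyset$. Then $I$ is a clique of $L$, and for all $x\in U$, $xy\in L$ and $Q\subseteq U$,
\begin{equation}\label{eq:I}
\tau\Prob(x\in I),\ \tau^2\Prob(x,y\in I)\in[1-3\zeta,1],\qquad\Prob(Q\subseteq I)\le(s/n)^{|Q|}.
\end{equation}
In particular $\E(|I|-1)\ge\eps/2$ and $\E(|I|-1)^2\le2\eps^{-2}$. By Cauchy--Schwarz, $\Prob(|I|\ne1)\ge\eps^4/8$.

Put $p_{xy}=\tau^2\Prob(I=\{x,y\})\le1$ for $x\neq y$, and $\alpha_x=\tau\Prob(x\in I,\ |I|\ne2)$. Then
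\[(1-3\zeta)\tau\le\sum_yp_{xy}+\tau\alpha_x\le\tau.\]
Define a weighting $g$ of $L$ by starting with $g(Q)=\zeta n^{2-|Q|}$. For each point $x$ and each edge $yz$ in its $L$-neighbourhood, add $\kappa p_{xy}p_{xz}/n$ to the triangle $xyz$, and call $xy$ and $xz$ the \emph{legs} of this addition. Let $u_{xy}\le2\kappa p_{xy}$ be the total of the additions with leg $xy$, and let $T_x\le\sum_yu_{xy}$ be the total of the additions to triangles containing $x$. Then
\[u_{xy}\le g[xy]=O(\kappa),\qquad g[x]=(q-1)T_x+O(\zeta n),\qquad g[\emptyset]=O(\kappa n^2).\]

Let $c^*_{xy}=(1-g[xy]+u_{xy})/(\tau^2\Prob(x,y\in I))$, which lies between $1-O(\kappa)$ and $1+4\zeta$. For each value of $I$ with positive probability, take a weighting $f_I$ from Lemma~\ref{lem:local} with the following parameters.
\begin{itemize}
\item If $I=\{x,y\}$, then $c_{xy}=c_x=c_y=c^*_{xy}-u_{xy}/p_{xy}$.
\item If $|I|\ne2$, then $c_{xy}=c^*_{xy}$ and $c_x=1-\kappa$.
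\item We take $c_\emptyset=1$ if $|I|=1$, and $c_\emptyset=1-\gamma_0$ otherwise.
\end{itemize}
The weighting $f=g+\tau^2\E f_I$ satisfies $f[xy]=1$ for all $xy\in L$, and
\[t-O(\kappa n)\le f[x]\le t-T_x-\kappa\alpha_xt+O(\zeta n).\]

We check that $f[x]\le t$. This is clear if $\alpha_x\ge\beta/2$. Otherwise $\sum_yp_{xy}\ge(1-\beta)\tau$. A random set containing each $y$ independently with probability $p_{xy}$ then has size at least $(1-2\beta)\tau$ with probability at least $1/2$. By the hypothesis, $\sum_{yz\in L}p_{xy}p_{xz}\ge\beta\tau^2/2$. So $T_x\ge\kappa\beta\eps^2n/2$, which suffices.

Increase each $f(\{x\})$ by $O(\kappa n)$ to obtain $f[x]=t$. We still have
\[f[\emptyset]\le\bigl(1-\gamma_0\Prob(|I|\ne1)\bigr)t^2/2+O(\kappa n^2)<\binom t2,\]
so we can increase $f(\emptyset)$ until $f[\emptyset]=\binom t2$.

Give each copy of $K_k$ in $G$ with old part $Q$ the weight $f(Q)/\binom t{k-|Q|}$. Every edge receives total weight $1$. Moreover, $f(Q)n^{|Q|-2}$ lies between two positive constants independent of $n$. The lower bound comes from $g$. The upper bound is immediate for $|Q|\le1$, and otherwise follows from~\eqref{eq:I} and $f_I(Q)\le2$. Theorem~\ref{thm:K1} applies with $Y=W$.
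\end{proof}

\subsection{Nearly complete partial designs}

When $\tau$ is close to $n$, almost every block to be added has exactly one old point. The last step below, removing clique factors and then applying Theorem~\ref{thm:K2}, is also used by Allsop and Glock~\cite{AG}. Before it, we must spread the edges of $L$ evenly over the new points.

\begin{lemma}\label{lem:dense}
If $\tau\ge(1-\eps)n$, then $G$ has a $K_k$-decomposition.
\end{lemma}

\begin{proof}
Choose $\eps\ll\gamma\ll\alpha\ll1/k$ and put $\lambda=e(L)/\tau$. By~\eqref{eq:eH},
\[n-\tau-O(1)\le\lambda\le2\eps n.\]
In particular $\gamma\lambda\ge1$. For $w\in W$, let $\ell(w)$ count the used blocks that contain $w$ and at least two old points. We first cover $L$ so that every $\ell(w)$ is at least $\lfloor(1-3\alpha)\lambda\rfloor$.

\smallskip\noindent\textbf{Points of large degree.}
Let $B$ be the set of points of $L$-degree at least $\gamma n$, so that $b=|B|\le2\lambda/\gamma$. Every $z\in B$ with $\xi_z>0$ has $\tau<r_z<|N_z|\le n$, so it is dangerous and $\xi_z\le\eps n$. Lemma~\ref{lem:danger} therefore uses at most $\gamma\lambda\tau$ blocks, of which $O(\gamma\lambda)$ pass through any new point. Afterwards each $z\in B$ has $\xi(z)\le0$ and $|N(z)|\ge\gamma n/2$, and it has $q|N(z)|+(k-1)|\xi(z)|$ new neighbours. If $L_0$ is the current graph on $U\setminus B$, then
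\[\sum_{z\in B}|N(z)|=\lambda\tau-e(L_0)-O(\gamma\lambda\tau).\]

Order $W$ cyclically, and choose consecutive intervals $P_z$ of lengths $\lfloor(1-\alpha)q|N(z)|\rfloor$ for $z\in B$. For each $z$ in turn, greedily choose $|\xi(z)|$ disjoint copies of $K_{k-1}$ among its new neighbours outside $P_z$. This is possible because there are at least $\alpha\gamma n/2$ spare points, and each point outside $B$ has lost at most $kb$ edges. Cover the rest of the neighbourhood by Fischer's theorem, with $N(z)$ as one class. Use the resulting blocks through $z$. This increases $\ell(w)$ for each $w\in P_z$ that was still adjacent to $z$. In the end $B$ is isolated, $L_0$ is untouched, and
\begin{equation}\label{eq:load}
\ell(w)\ge(1-2\alpha)\lambda-e(L_0)/\tau\qquad(w\in W).
\end{equation}

\smallskip\noindent\textbf{The remaining old edges.}
We extend the edges of $L_0$ one at a time to blocks with $q$ new points. Call $w\in W$ \emph{light} if $\ell(w)<\lfloor(1-3\alpha)\lambda\rfloor$. While more than $\sqrt\gamma n$ points are light, use only light points. By~\eqref{eq:load}, if there are any light points at all, this phase leaves at least $\alpha\lambda\tau$ edges of $L_0$.

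Next, while a light point $w$ exists, choose an uncovered edge with both ends adjacent to $w$, and extend it to a block containing $w$. This phase has at most $\sqrt\gamma n\lambda$ steps. A light point misses at most $k\lambda$ points of $U\setminus B$, and these meet at most $k\lambda\gamma n$ edges of $L_0$. So a suitable edge always exists. Finally, extend all remaining edges.

In the last two phases, make every free choice of a new point among the at least $t/2$ points used fewer than $2\lambda$ times on $L_0$. Then each new point lies in $O(\lambda/\gamma)$ used blocks, and each point outside $B$ loses $O(\gamma n)$ edges. This justifies the greedy extensions in all three phases.

\smallskip\noindent\textbf{Balancing the new points.}
Initially $\xi(w)=\frac{q(n-\tau)+1}{k-1}$ for $w\in W$. So now $s(w)=-\xi(w)$ satisfies
\[\lambda/k\le s(w)=O(\lambda/\gamma).\]
Let $e$ be the current number of edges and $e'$ the number between $U$ and $W$. Since $U$ is now independent, $k-1$ divides $e'$. Hence $\sum_ws(w)=(2e-ke')/(k-1)$ is divisible by $k$.

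Put $J=2\max_ws(w)$, and write $\sum_ws(w)$ as a sum of $J$ multiples of $k$ that differ by at most $k$. Each is $\Omega(\gamma n)$. The $j$ largest sum to at most $\min\{1,2j/J\}\sum_ws(w)\le\sum_w\min\{s(w),j\}$. By the Gale--Ryser theorem there are sets $W_1,\dots,W_J\subseteq W$ of these sizes with each $w$ in exactly $s(w)$ of them. Use a $K_k$-factor of each $W_i$ in turn. The Hajnal--Szemer\'edi theorem provides these factors, because each new point loses only $O(\lambda/\gamma)=O(\eps n/\gamma)$ edges in total.

Now $\xi(w)=0$ for all $w\in W$. After deleting $B$, Theorem~\ref{thm:K2} decomposes what remains.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound we must decompose $G$. Lemmas~\ref{lem:far} and~\ref{lem:dense} leave two cases.

Suppose first that $\tau\le\eps n$. Let $B$ be the set of points of $H$-degree at least $\sqrt\eps n$. By~\eqref{eq:eH}, $|B|\le\sqrt\eps\tau+O(\eps^{-1/2})\le\eta_0\tau$. Apply Lemma~\ref{lem:clean} and delete $B$. Each remaining point has $O(\sqrt\eps n)$ non-neighbours, so Gustavsson's theorem applies.

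Suppose next that $\eps n\le\tau\le(1-\eps)n$, and that some set $S$ of $\lceil(1-2\beta)\tau\rceil$ old points spans fewer than $\beta\tau^2$ edges of $L$. By~\eqref{eq:eH}, $H$ differs from the clique on $S$ in $O(\beta n^2)$ pairs. Let $B$ consist of the points lying in at least $\sqrt\beta n$ of these pairs, so that $|B|=O(\sqrt\beta n)$. Apply Lemma~\ref{lem:clean} and delete $B$.

Put $S'=S\setminus B$, let $Y$ be the set of all other remaining points, and let $y=|Y|$. Then $y\ge n/2$ and $y\ge q|S'|+\eps n/2$. Each point lies in $O(\sqrt\beta n)$ edges inside $S'$ and in $O(\sqrt\beta n)$ non-edges meeting $Y$. Give a copy of $K_k$ weight $1/\binom yq$ if it meets $S'$, and weight $(1-q|S'|/y)/\binom yq$ otherwise. Each edge receives total weight $1+O(\sqrt\beta)$. Theorem~\ref{thm:K1} applies with $\omega$ depending only on $\eps$ and $k$. This proves $m_k(n,t)\ge M(n,t)$.

For the upper bound we refine the construction in~\cite{NSW}. Choose a point $z$ and a set $N\not\ni z$ of $(k-1)(a-1)-t$ points. Then $a\le|N|\le a+k^2$, and we fix $S\subseteq N$ with $|S|=a$. If $a$ is admissible, place a design on $S$.

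Otherwise choose $S_0\subseteq S$ with $1\le|S_0|\le k(k-1)$ and $|S_0|\equiv a\pmod{k(k-1)}$. By Gustavsson's theorem, the pairs of $S$ not inside $S_0$ can be partitioned into blocks. Extend each pair in $S_0$ to a block using $q$ private points outside $N\cup\{z\}$.

In both cases, partition the points outside $N\cup\{z\}$ into $(k-1)$-sets with at most one private point each, and add $z$ to each set. This gives $\frac{n+t-1}{k-1}-(a-1)$ further blocks, and it is possible because $n-\tau$ is large. The total number of blocks is $M(n,t)$ if $a$ is admissible, and $M(n,t)+O(1)$ in general. An embedding of order $n+t$ would add exactly $a-1$ blocks through $z$. Each contains at most one point of $S$, so they cannot cover the $a$ pairs between $z$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Note that $\sigma\le n$. Let $C_0\ge k^3$ be an integer for which Theorem~\ref{thm:main} holds. For (i), put $t=\lceil q\sigma\rceil+C_0$, and add isolated points to reach order $n'=v-t$. If $C$ is large, then $n'\ge\max\{n,n_0\}$ and $t\le qn'-C_0$. Since $a>\sigma+k^2$,
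\[k(k-1)M(n',t)=k(v-1)+(a-1)\bigl(a-k(k-1)\bigr)>kn+\sigma^2\ge k(k-1)m.\]
So Theorem~\ref{thm:main} gives the embedding.

For (ii) we may assume that $\sigma$ is large. Place a design on a set $S$ with $\sigma-k^2\le|S|\le\sigma-1$. Choose $z\notin S$, and add $\lfloor(n-1-|S|)/(k-1)\rfloor$ blocks through $z$ that avoid $S$. There are at most $\frac{\sigma^2}{k(k-1)}+\frac n{k-1}=m$ blocks in total. In any embedding, the blocks joining $z$ to $S$ contain $q|S|$ further distinct points, of which at most $q$ are old. Hence at least $q\sigma-O(1)$ points must be added.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The estimate $m_k(n,t)=M(n,t)+O(1)$ also holds for $0\le t<C$. The lower bound follows from~\cite{DH}, and the upper bound from $m_k(n,t)\le m_k(n+t-C,C)$. We have not determined the additive constant for $0<t<C$, or when $a$ is not admissible. Theorem~\ref{thm:main} also says nothing about $m_k(n,t)$ for $t>(k-2)n-C$, although Theorem~\ref{thm:embed} has no such gap.

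Nenadov, Sudakov and Wagner also proved square-root bounds for sparse partial Latin squares and orthogonal families of them. Making these sharp by our method would require a partite version of Theorem~\ref{thm:random}, which we leave open.

\end{document}
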